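\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bn}{\bar\nu}
\newcommand{\dn}{{\downarrow}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diam}{\mathrm{diam}}

\title[Invariant $\sigma$-ideals on arbitrary Cantor measure spaces]{Invariant $\sigma$-ideals with analytic base\\ on arbitrary Cantor measure spaces}
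\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{03E15; 28A05; 37B05; 54H05}
\keywords{Cantor measure space, good measure, invariant $\sigma$-ideal, dynamical comparison}

\begin{document}

\begin{abstract}
Banakh, Ra\l owski and \.Zeberski proved that a Cantor set with a good measure carries exactly seven $\sigma$-ideals with analytic base that are invariant under measure-preserving homeomorphisms. They asked for a classification on homogeneous Cantor measure spaces. We prove a dichotomy for all Cantor measure spaces: either these ideals are given by an explicit list, one orbit at a time, or there are $2^{\cc}$ of them. On a homogeneous space the first alternative holds exactly when the automorphism group has dynamical comparison and a finite number $n$ of ergodic measures. There are then $7,19,113,2187,\dots$ ideals for $n=1,2,3,4,\dots$, and every $n$ occurs. In particular, the seven-ideal classification holds for a non-zero measure if and only if the measure is good.
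\end{abstract}

\maketitle

\section{Introduction and Main Results}

Banakh, Morayne, Ra\l owski and \.Zeberski studied topologically invariant $\sigma$-ideals on Euclidean spaces and on the Hilbert cube in \cite{BMRZ1,BMRZ2}. The measure-preserving version of the problem was solved in \cite{BRZ} for good measures on the Cantor set. Here we remove the assumption of goodness.

A {\em Cantor measure space} is a Cantor set $X$ together with a finite Borel measure $\mu$ that is {\em continuous}, i.e., vanishes on points. Its {\em automorphism group} $G=\HH_\mu(X)$ consists of the homeomorphisms of $X$ preserving $\mu$. The words {\em orbit}, {\em translate} and {\em invariant} always refer to $G$. The space is {\em homogeneous} if it has a single orbit. Following Akin \cite{Akin}, we call $\mu$ {\em good} if it is positive on non-empty open sets and satisfies the Subset Condition: if $U,V$ are clopen and $\mu(U)<\mu(V)$, then $V$ has a clopen subset of measure $\mu(U)$. A $\sigma$-ideal $\I$ has {\em analytic} ({\em Borel}) {\em base} if each member of $\I$ lies in an analytic (Borel) member of $\I$. The ideal of all subsets is allowed.

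By \cite[Theorem 1.1]{BRZ}, for a good measure the invariant $\sigma$-ideals with analytic base are
\begin{equation}\label{seven}
\{\emptyset\},\quad [X]^{\le\w},\quad \E,\quad \M\cap\N,\quad \M,\quad \N,\quad \PP(X).
\end{equation}
Here $[X]^{\le\w}$, $\M$, $\N$ and $\PP(X)$ consist of the countable, meager, $\mu$-null and arbitrary subsets of $X$, and $\E$ is generated by the closed $\mu$-null sets. Problem~1.3 of \cite{BRZ} asks for the classification on homogeneous spaces, and whether the list \eqref{seven} remains complete there. The answer requires two notions from dynamics.

For a compact set $A\subset X$ and any $B\subset X$, write $A\preceq B$ if $A$ has a finite partition into compact sets that admit pairwise disjoint translates inside $B$. Let $O$ be an uncountable locally compact orbit. An {\em invariant measure on $O$} is a non-zero invariant Borel measure on $O$ that is finite on compact sets. We normalize such measures to equal $1$ on a fixed non-empty compact open subset of $O$. The extreme points of the resulting convex set are the {\em ergodic measures} on $O$. The orbit $O$ has {\em comparison} if $U\preceq V$ for all compact open $U,V\subset O$ such that $V\ne\emptyset$ and $\nu(U)<\nu(V)$ for every invariant measure $\nu$ on $O$. This is the dynamical comparison of Kerr \cite{Kerr}, which goes back to Glasner and Weiss \cite{GW}; see also \cite{Mel}.

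We call an orbit {\em tame of rank $n$}, where $n\in\w$, if it is uncountable and locally compact, has comparison, and has exactly $n$ ergodic measures. Countable orbits are also called {\em tame}.

Let $O$ be tame of rank $n$, with ergodic measures $\nu_i$, $i\in[n]=\{1,\dots,n\}$. For a Borel set $B\subset O$ put
$$\sigma(B)=\{i:\nu_i(B)>0\}.$$
For $T\subset[n]$, and for a non-empty family $\D$ of subsets of $[n]$ that is {\em hereditary} (closed under taking subsets), define two $\sigma$-ideals on $O$:
\begin{itemize}
\item $\N_T$ is generated by the Borel sets $B\subset O$ with $\sigma(B)\subset T$;
\item $\E_\D$ is generated by the compact sets $F$ that are nowhere dense in $O$ and satisfy $\sigma(F)\in\D$.
\end{itemize}
The {\em standard ideals} on $O$ are
$$\{\emptyset\},\qquad [O]^{\le\w},\qquad \E_\D\cap\N_T\ \ (T\subset\textstyle\bigcup\D),\qquad \N_T\ \ (T\subset[n]).$$
They are invariant and have Borel base. They are pairwise distinct (Lemma~\ref{distinct}), so their number is
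$$\lambda_n=2+2^n+\sum_{\D}2^{|\bigcup\D|}.$$
For $n=0,1,2,3,4$ this gives $4,\,7,\,19,\,113,\,2187$. When $O=X$, $n=1$ and $\mu\neq0$, the standard ideals are the ideals \eqref{seven}. On a countable orbit $O$ the {\em standard ideals} are $\{\emptyset\}$ and $\PP(O)$.

\begin{theorem}\label{main}
Let $(X,\mu)$ be a Cantor measure space.
\begin{enumerate}
\item Suppose that there are at most countably many orbits and all of them are tame. Then the invariant $\sigma$-ideals with analytic base on $X$ are exactly the families
$$\{A\subset X: A\cap O\in\I_O\text{ for every orbit }O\},$$
where each $\I_O$ is a standard ideal on $O$.
\item In every other case there are invariant $\sigma$-ideals $\I_\Theta$, $\Theta\subset 2^\w$, with Borel base such that $\I_\Theta\subset\I_{\Theta'}$ if and only if $\Theta\subset\Theta'$.
\end{enumerate}
Consequently, the number of invariant $\sigma$-ideals with analytic base is finite, $\cc$ or $2^{\cc}$. The same number is obtained for ideals with Borel base.
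\end{theorem}

The first corollary addresses the problem from \cite{BRZ}. The second shows that the theorem of \cite{BRZ} has a converse.

\begin{corollary}\label{homog}
Let $(X,\mu)$ be homogeneous and $\mu\ne0$. If $X$ has comparison and $n<\w$ ergodic measures, then $n\ge1$ and the invariant $\sigma$-ideals with analytic base are the $\lambda_n$ standard ideals. Otherwise there are $2^{\cc}$ invariant $\sigma$-ideals with Borel base.
\end{corollary}

\begin{corollary}\label{converse}
For a Cantor measure space $(X,\mu)$ with $\mu\ne0$ the following are equivalent:
\begin{enumerate}
\item $\mu$ is good;
\item every invariant $\sigma$-ideal with analytic base appears in \eqref{seven};
\item every invariant $\sigma$-ideal with Borel base appears in \eqref{seven}.
\end{enumerate}
\end{corollary}

These results are proved in Section~\ref{s5}. Sections~\ref{s2} and \ref{s3} prepare the first part of Theorem~\ref{main}, and Section~\ref{s4} the second. The proofs do not use the results of \cite{BRZ}.

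The following examples show that the alternatives occur. We use Lemma~\ref{orbits}, by which a space whose orbits are all dense is homogeneous. Spaces with dense orbits and a measure that is not good were found by Bezuglyi and Handelman \cite{BH}; see also Glasner \cite{Gl}. By that lemma they are homogeneous, which answers another question raised in \cite{BRZ}.

\begin{example}\label{ex1}
For each $n\ge1$ some homogeneous Cantor measure space has exactly $\lambda_n$ invariant $\sigma$-ideals with analytic base. Some homogeneous space with comparison has $2^{\cc}$ of them.
\end{example}

\begin{proof}
Let $\varphi$ be a minimal homeomorphism of a Cantor set $X$, and let $K_\varphi$ be its simplex of invariant probability measures. By \cite{Dow}, $K_\varphi$ can be any non-empty metrizable Choquet simplex. For clopen $U,V$ the closed set $\{\nu\in K_\varphi:\nu(U)=\nu(V)\}$ either equals $K_\varphi$ or is nowhere dense in it. Choose $\mu\in K_\varphi$ outside all the nowhere dense ones. Then every $g\in\HH_\mu(X)$ preserves every $\nu\in K_\varphi$. Since $\varphi\in\HH_\mu(X)$, the space is homogeneous and its invariant probability measures are exactly the members of $K_\varphi$. By \cite[Lemma 2.5]{GW}, if $U,V$ are clopen and $\nu(U)<\nu(V)$ for all $\nu\in K_\varphi$, then $U\preceq V$ by means of powers of $\varphi$. So $X$ has comparison, and Corollary~\ref{homog} applies.
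\end{proof}

Comparison is not automatic. Boldrini and Prasad \cite{BP} obtained minimal actions without it from refinement monoids. We follow their strategy with a monoid of rational numbers, of the kind studied by Pardo and in \cite{OPP}, so that the acting group is $\HH_\mu(X)$.

\begin{example}\label{ex2}
There is a homogeneous Cantor measure space with exactly one ergodic measure and $2^{\cc}$ invariant $\sigma$-ideals with Borel base.
\end{example}

\begin{proof}
Let $M'\subset\IQ\cap[0,\infty)$ be a finitely generated additive monoid with $1\notin M'$, and let $a_1+a_2=b_1+b_2$ for non-zero $a_i,b_j\in M'$. Choose a reduced fraction $t$ with a large prime denominator $p$ in the middle third of the interval $(\max\{0,b_1-a_2\},\min\{a_1,b_1\})$. The positive numbers
$$z_{11}=t,\quad z_{12}=a_1-t,\quad z_{21}=b_1-t,\quad z_{22}=a_2-b_1+t$$
have row sums $a_i$ and column sums $b_j$. Suppose that $1=m+\sum n_{ij}z_{ij}$ with $m\in M'$ and $n_{ij}\in\w$. The $n_{ij}$ are bounded independently of $p$, so for large $p$ the coefficient of $t$ must vanish: $n_{11}+n_{22}=n_{12}+n_{21}$. The terms $z_{ij}$ then pair up into row and column sums, giving $1\in M'$. Hence adjoining the $z_{ij}$ keeps $1$ outside the monoid. Starting with the monoid generated by $2$ and $3$ and iterating, we get a monoid $M\not\ni1$ in which every such equation has a refinement $(z_{ij})$ with non-zero entries.

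We apply the theorems of Dobbertin and Vaught on countable conical refinement monoids (\cite{Dob}, \cite[Chapter 4]{Weh}). They give a zero-dimensional compact metrizable space $X$ with a measure $\mu$ such that:
\begin{itemize}
\item $\mu(X)=5$, and $\mu(U)\in M\setminus\{0\}$ for non-empty clopen $U$;
\item if $\mu(U)=a+b$ with $a,b\in M$, then $U$ splits into clopen sets of measures $a$ and $b$;
\item clopen sets of equal measure are homeomorphic by a measure-preserving map.
\end{itemize}
Every non-zero element of $M$ is a sum of two non-zero elements, so $X$ is a Cantor set. Clopen sets $A,B$ of equal measure are translates of each other, as one sees by exchanging $A\setminus B$ and $B\setminus A$.

For non-empty clopen $U$ write $l\mu(U)=k\mu(X)$ with integers $k,l\ge1$. By refinement, $l$ copies of $U$ and $k$ copies of $X$ can be cut into clopen pieces that are pairwise translates. So every orbit meets $U$, and every invariant probability measure gives $U$ the value $k/l$. Thus $\mu$ is continuous, the space is homogeneous, and there is one ergodic measure. Clopen sets of measures $2$ and $3$ exist, but none has measure $1$. So the Subset Condition fails, and hence so does comparison.
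\end{proof}

The value $\cc$ occurs as well. Take the one-point compactification of a sum of Cantor cubes $X_k$, $k\in\w$, with Haar measures whose total masses are summable and linearly independent over $\IQ$. Its orbits are the point at infinity and the sets $X_k$, which are tame of rank $1$.

In case (2), Theorem~\ref{main} counts the ideals but does not describe them. The simplest instance of what remains is the following.

\begin{problem}
Describe the invariant $\sigma$-ideals with Borel base on a homogeneous Cantor measure space with comparison and countably infinitely many ergodic measures.
\end{problem}

\section{Homogeneity properties of orbits}\label{s2}

Fix a Cantor measure space $(X,\mu)$ and a compatible metric on $X$. We use only two properties of $G=\HH_\mu(X)$. First, $G$ is closed in the homeomorphism group of $X$. Second, if $g_j\in G$ and the clopen sets $U_1,\dots,U_m,g_1U_1,\dots,g_mU_m$ are pairwise disjoint, then $G$ contains the involution that equals $g_j$ on $U_j$ and is the identity outside these $2m$ sets. Standard facts on analytic sets can be found in \cite{Ke}.

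We begin with an extension criterion in the spirit of Knaster and Reichbach \cite{KR}.

\begin{lemma}\label{criterion}
Let $f:A\to B$ be a homeomorphism between compact subsets of $X$. Suppose that, for every clopen $U\subset X$ and every $g\in G$, each of the sets $D=gf(A\cap U)$ and $D=gf^{-1}(B\cap U)$ satisfies $D\setminus U\preceq U\setminus D$. Then $f$ extends to an element of $G$.
\end{lemma}

\begin{proof}
We first make an observation. Let $V'\subset V$ be clopen, let $D\subset V$ be compact with $D\setminus V'\preceq V'\setminus D$, and let $L$ be a compact set missing $D\cup V'$. Then some $k\in G$ maps $D$ into $V'$ and is the identity on $L\cup(X\setminus V)$. Indeed, let pieces $D_j$ and elements $g_j$ witness the relation $\preceq$. Enlarge the $D_j$ to disjoint clopen sets $U_j\subset V\setminus(V'\cup L)$ whose images $g_jU_j$ are disjoint subsets of $V'\setminus D$, and take the corresponding involution.

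Call a pair $(h,\U)$, where $h\in G$ and $\U$ is a finite clopen partition of $X$, {\em compatible} with $f$ if $f(A\cap U)\subset hU$ for all $U\in\U$. In that case $(h^{-1},h\U)$ is compatible with $f^{-1}$. We claim that for each refinement $\U'$ of $\U$ there is $h'\in G$ such that $(h',\U')$ is compatible with $f$ and $h'U=hU$ for all $U\in\U$.

It suffices to treat the splitting of one set $U\in\U$ into $U_1$ and $U_2$. Put $V=hU$, $V_j=hU_j$ and $B_j=f(A\cap U_j)\subset V$. By hypothesis, every translate $D$ of $B_j$ satisfies $D\setminus V_j\preceq V_j\setminus D$. The observation gives $k_1\in G$ with $k_1B_1\subset V_1$, and then $k_2\in G$ that fixes the points of $k_1B_1$ and maps $k_1B_2$ into $V_2$. Both are the identity outside $V$. So $h'=(k_2k_1)^{-1}h$ proves the claim.

Start with $(\id,\{X\})$ and apply the claim alternately to $f$ and $f^{-1}$. We get compatible pairs $(h_m,\U_m)$ such that $\U_{m+1}$ refines $\U_m$, $h_{m+1}U=h_mU$ for $U\in\U_m$, and the meshes of $\U_m$ and $h_m\U_m$ tend to $0$. The sequences $(h_m)$ and $(h_m^{-1})$ converge uniformly, and $\lim h_m\in G$ extends $f$.
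\end{proof}

\begin{lemma}\label{orbits}
Two orbits with the same closure coincide. Every orbit is a $G_\delta$-set, and the number of orbits is either at most countable or $\cc$.
\end{lemma}

\begin{proof}
If $\overline{Gx}=\overline{Gy}$, then every neighborhood of either point meets the orbit of the other. So Lemma~\ref{criterion} applies to the map $\{x\}\to\{y\}$. Hence the orbits are the fibers of the Borel map that records, for each clopen $U$, whether a point belongs to the open set $GU$. The fibers are $G_\delta$-sets. The range is analytic, so it is countable or has cardinality $\cc$.
\end{proof}

For the rest of this section, $O$ is an uncountable locally compact orbit, and topological terms are relative to $O$. It has no isolated points. Every compact subset of $O$ is covered by finitely many translates of any non-empty open set. Hence invariant measures are positive on non-empty open sets. They are continuous, because all points have equal mass.

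The set $K$ of normalized invariant measures is convex, possibly empty, and compact in the topology of convergence on compact open sets. If there are finitely many ergodic measures, then $K$ is their convex hull by the Krein--Milman Theorem. Distinct ergodic measures are mutually singular, since their infimum is invariant and, if non-zero, would be proportional to both.

The next lemma extends \cite[Lemma 2.4]{BRZ}.

\begin{lemma}\label{extension}
Let $O$ be tame of rank $n$. Every homeomorphism $f:A\to B$ between compact nowhere dense subsets of $O$ that preserves $\nu_1,\dots,\nu_n$ extends to an element of $G$.
\end{lemma}

\begin{proof}
We check the hypothesis of Lemma~\ref{criterion}. By symmetry it suffices to consider $D=gf(A\cap U)$, with $U$ clopen in $X$ and $A\cap U\ne\emptyset$. Since $A$ is nowhere dense, $\nu_i(D)=\nu_i(A\cap U)<\nu_i(U\cap O)$ for all $i$. So the non-empty open set $\Omega=(U\cap O)\setminus D$ satisfies $\nu_i(D\setminus U)<\nu_i(\Omega)$. By regularity there are compact open sets $W\supset D\setminus U$ and $\emptyset\ne W'\subset\Omega$ with $\nu_i(W)<\nu_i(W')$ for all $i$. Comparison gives $W\preceq W'$.
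\end{proof}

Now fix distinct ergodic measures $\nu_i$, $i\in I$, on $O$, where $I\subset\w$, and put $\sigma(B)=\{i\in I:\nu_i(B)>0\}$. By singularity and regularity there are sets $M_i\subset O$, each a countable union of compact nowhere dense sets, such that
\begin{equation}\label{Mi}
\nu_i(O\setminus M_i)=0\quad\text{and}\quad \sigma(M_i)=\{i\}.
\end{equation}
A Cantor set $Y\subset O$ is {\em of type $S\subset I$} if it is nowhere dense and $\sigma(W)=S$ for every non-empty relatively open $W\subset Y$.

\begin{lemma}\label{type}
For every $S\subset I$ and every dense set $Z\subset O$ there is a Cantor set $Y$ of type $S$ such that $Y\cap Z$ is dense in $Y$.
\end{lemma}

\begin{proof}
We construct decreasing compact open sets $C_k$ and increasing compact nowhere dense sets $L_k\subset C_k$ with $\sigma(L_k)\subset S$. Start with any $C_0\ne\emptyset$ and $L_0=\emptyset$.

At step $k$, partition $C_k$ into non-empty compact open cells of diameter $<2^{-k}$. To obtain $L_{k+1}$, add to $L_k$, inside every cell, two points of $Z$ and, for each $i\in S$ with $i\le k$, a compact nowhere dense subset of $M_i$ of positive $\nu_i$-measure. Then choose a compact open set $C_{k+1}$, with $L_{k+1}\subset C_{k+1}\subset C_k$, that contains no cell and satisfies $\nu_i(C_{k+1})<2^{-k}$ for all $i\in I\setminus S$ with $i\le k$. The set $Y=\bigcap_kC_k$ is as required.
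\end{proof}

Let $S\subset I$ be finite and write $\bn=(\nu_i)_{i\in S}$. Inequalities between vectors are coordinatewise, so they always hold if $S=\emptyset$. Real numbers are identified with constant vectors.

The measures $\nu_i$ are continuous and mutually singular. So a compact set $F\subset O$ has a finite Borel partition whose parts have any prescribed non-negative vectors of measures with sum $\bn(F)$. Approximating the parts by relatively clopen sets gives two facts.
\begin{itemize}
\item[(a)] If $v_1,\dots,v_m>0$ and $\bn(F)<\sum v_j$, then $F$ has a partition into relatively clopen, possibly empty, sets $F_j$ with $\bn(F_j)<v_j$.
\item[(b)] If $Y$ is a Cantor set, $u_1,\dots,u_m\ge0$, $\sum u_j<\bn(Y)$ and $\e>0$, then $Y$ has disjoint non-empty relatively clopen subsets $Y_j$, not covering $Y$, with $u_j<\bn(Y_j)<u_j+\e$.
\end{itemize}

The last two lemmas of this section form a vector-valued counterpart of \cite[Lemma 2.5]{BRZ}.

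\begin{lemma}\label{embed1}
Let $Y$ be a Cantor set of type $S$ and let $F\subset O$ be compact with $\bn(F)<\bn(Y)$. There is a $\bn$-preserving embedding $e:F\to Y$ whose image is nowhere dense in $Y$.
\end{lemma}

\begin{proof}
Assume $F\neq\emptyset$. We construct successively finer clopen partitions $\U_k$ of $F$, and disjoint non-empty clopen subsets $V_U$ of $Y$, $U\in\U_k$, with $\bn(U)<\bn(V_U)$. Start with $\U_0=\{F\}$ and $V_F=Y$.

Given $U\in\U_k$, partition $V_U$ into non-empty clopen sets $V_j$ of diameter $<2^{-k}$. Since $\bn(V_j)>0$, fact (a) splits $U$ into clopen sets $U_j$ with $\bn(U_j)<\bn(V_j)$. Partition each non-empty $U_j$ into non-empty clopen sets $U'$ of diameter $<2^{-k}$. These sets form $\U_{k+1}$. By (b), assign to them disjoint non-empty clopen sets $V_{U'}\subset V_j$, not covering $V_j$, such that $\bn(U')<\bn(V_{U'})$ and
$$\sum_{U'\in\U_{k+1}}\big(\bn(V_{U'})-\bn(U')\big)<2^{-k}.$$

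Let $e(x)$ be the unique point in all sets $V_U$ with $x\in U\in\bigcup_k\U_k$. Then $e$ is an embedding. Its image is nowhere dense in $Y$, because it contains no set $V_j$. For $U\in\U_k$, the set $e(U)$ is the decreasing intersection over $l>k$ of the sets $\bigcup\{V_{U'}:U'\in\U_l,\ U'\subset U\}$. Hence $\bn(e(U))=\bn(U)$, and so $e$ preserves $\bn$.
\end{proof}

\begin{lemma}\label{embed2}
Let $Y$ and $F$ be as in Lemma~\ref{embed1}. Let $Z$ be a dense $G_\delta$-subset of $Y$ and let $N\subset F$ be a Borel set with $\bn(N)=0$. There is a $\bn$-preserving embedding $f:F\to Y$ with $f(N)\subset Z$.
\end{lemma}

\begin{proof}
Write $Y\setminus Z=\bigcup_{k\in\w}D_k$, with each $D_k$ compact and nowhere dense in $Y$. By a {\em pair} we mean $(U,V)$, where $U$ is clopen in $F$, $V\ne\emptyset$ is clopen in $Y$, and $\bn(U)<\bn(V)$. For each pair fix an embedding $e_{U,V}:U\to V$ given by Lemma~\ref{embed1}.

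Given a pair $(U,V)$, $k\in\w$ and $\e>0$, we define its {\em successors}. Put $e=e_{U,V}$. For $m\in\w$ take a finite clopen partition of $V$ into sets $Q$ with $\diam\,Q<\e2^{-m}$ and $\diam\,e^{-1}(Q)<\e$. Let $\QQ_m$ consist of those parts that meet $e(U)$. Choose, one after another, pairwise disjoint non-empty clopen sets
$$V_{m,Q}\subset Q\setminus(D_k\cup e(U))\qquad(m\in\w,\ Q\in\QQ_m)$$
of total $\bn$-measure $<\e$. This is possible because $D_k\cup e(U)$ is nowhere dense, and the sets already chosen miss $e(U)$ and so do not cover $Q$.

Choose reals $\delta_m>0$ with $\delta_m<\bn(V_{m,Q})$ for all $Q\in\QQ_m$. Cover $N\cap U$ by a relatively open set $\Omega\subset U$ with $\bn(\Omega)<\delta_0$. Exhaust $\Omega$ by increasing clopen subsets $\Omega_m$ of $F$ with $\bn(\Omega\setminus\Omega_m)<\delta_{m+1}$, and put $\Omega_{-1}=\emptyset$. The successors of $(U,V)$ are the pairs
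$$\big((\Omega_m\setminus\Omega_{m-1})\cap e^{-1}(Q),\ V_{m,Q}\big)\qquad(m\in\w,\ Q\in\QQ_m).$$
Their first coordinates are disjoint and cover $N\cap U$.

Let $\F_0=\{(F,Y)\}$. Let $\F_{k+1}$ consist of the successors of the pairs in $\F_k$, formed with $D_k$ and with numbers $\e$ whose sum over $\F_k$ is at most $2^{-k}$. Denote by $P_k$ and $P'_k$ the unions of the first and of the second coordinates of the pairs in $\F_k$. Then
$$N\subset P_{k+1}\subset P_k,\qquad P'_{k+1}\cap D_k=\emptyset,\qquad \bn(P_{k+1})\le\bn(P'_{k+1})\le2^{-k}.$$

Put $f_0=e_{F,Y}$. Let $f_{k+1}$ equal $e_{U,V}$ on $U$ for each $(U,V)\in\F_{k+1}$, and let it equal $f_k$ outside $P_{k+1}$. The two maps differ by at most $2^{-k}$. For any $\eta>0$ they differ by more than $\eta$ on only finitely many of the clopen sets $U$, so $f_{k+1}$ is continuous. By induction, $P'_{k+1}$ misses $f_k(F)$, each $f_k$ is a $\bn$-preserving embedding, and $f_k^{-1}(V)=U$ for $(U,V)\in\F_l$, $l\le k$.

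The uniform limit $f=\lim f_k$ equals $f_k$ outside $P_{k+1}$ and satisfies $f^{-1}(V)=U$ for all $(U,V)\in\bigcup_k\F_k$. To see that $f$ is injective, let $x\ne y$. If neither point lies in $\bigcap_kP_k$, then $f$ agrees with some $f_k$ at both. If $x\in\bigcap_kP_k$, then some $(U,V)\in\bigcup_k\F_k$ has $x\in U\not\ni y$, whence $f(x)\in V\not\ni f(y)$. Finally, $f(P_{k+1})\subset P'_{k+1}$ for all $k$. Therefore $f$ preserves $\bn$, and $f(N)$ misses every $D_k$.
\end{proof}

\section{Some properties of invariant $\sigma$-ideals on tame orbits}\label{s3}

In this section $O$ is a tame orbit of rank $n$ and $I=[n]$. Topological terms are relative to $O$. We write $\dn S$ for the family of all subsets of $S$. Thus $\E_{\dn[n]}$ is the ideal of meager subsets of $O$.

\begin{lemma}\label{distinct}
The standard ideals on $O$ are pairwise distinct.
\end{lemma}

\begin{proof}
Each $\N_T$ contains the comeager set $O\setminus\bigcup_iM_i$, while the other standard ideals consist of meager sets. The set $M_i$ belongs to $\N_T$, or to the standard ideal $\E_\D\cap\N_T$, exactly when $i\in T$. Let $Y$ be a Cantor set of type $S$ and let $Z\in\N_\emptyset$ be a dense $G_\delta$-subset of $Y$. By the Baire Theorem, $Z\in\E_\D$ if and only if $S\in\D$. So $\E_\D\cap\N_T$ determines $\D$. Taking $S=\emptyset$ shows that it contains an uncountable set.
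\end{proof}

From now on $\I$ is an invariant $\sigma$-ideal with analytic base on $O$. Put
\begin{align*}
\D(\I)&=\{S\subset[n]:\E_{\dn S}\cap\N_\emptyset\subset\I\},\\
T(\I)&=\{i\in[n]:\nu_i(A)>0\text{ for some analytic }A\in\I\}.
\end{align*}
The family $\D(\I)$ is hereditary, and $\I\subset\N_{T(\I)}$.

\begin{lemma}\label{cover}
Let $Y$ be a Cantor set of type $S$. If $Y\in\I$, then $\E_{\dn S}\subset\I$. If some dense $G_\delta$-subset $Z$ of $Y$ belongs to $\I$, then $S\in\D(\I)$.
\end{lemma}

\begin{proof}
Let $F$ be compact and nowhere dense with $\sigma(F)\subset S$, and let $N\subset F$ be a Borel set in $\N_\emptyset$. We must show that $F\in\I$ in the first case and $N\in\I$ in the second. In the first case put $Z=Y$. After cutting $F$ into finitely many compact pieces, we may assume that $\nu_i(F)<\nu_i(Y)$ for $i\in S$.

Lemma~\ref{embed2} gives an embedding $f:F\to Y$ with $f(N)\subset Z$ that preserves $\nu_i$ for $i\in S$. The other ergodic measures vanish on both $F$ and $Y$. By Lemma~\ref{extension}, $f$ extends to some $g\in G$. Then $F\subset g^{-1}Y$ and $N\subset g^{-1}Z$.
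\end{proof}

\begin{lemma}\label{uncountable}
If $\I\not\subset[O]^{\le\w}$, then $\emptyset\in\D(\I)$.
\end{lemma}

\begin{proof}
The ideal contains an uncountable analytic set, and hence $\cc$ disjoint Cantor sets. All but countably many of them are of type $\emptyset$. Apply Lemma~\ref{cover}.
\end{proof}

\begin{lemma}\label{positive}
If $\I\not\subset[O]^{\le\w}$, then $T(\I)\subset\bigcup\D(\I)$ and $\E_{\D(\I)}\cap\N_{T(\I)}\subset\I$.
\end{lemma}

\begin{proof}
Let $i\in T(\I)$. By regularity, $\I$ contains a compact nowhere dense subset of $M_i$ of positive $\nu_i$-measure. The support of the restriction of $\nu_i$ to this subset is a Cantor set of type $\{i\}$. By Lemma~\ref{cover}, $\E_{\dn\{i\}}\subset\I$. So $\{i\}\in\D(\I)$ and $M_i\in\I$.

If $A\in\E_{\D(\I)}\cap\N_{T(\I)}$, then by \eqref{Mi} the set $A\setminus\bigcup_{i\in T(\I)}M_i$ belongs to $\E_{\D(\I)}\cap\N_\emptyset\subset\I$. Hence $A\in\I$.
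\end{proof}

We shall use a theorem of Solecki \cite[Theorem 1]{Sol}: if an analytic subset $A$ of a Polish space lies outside a $\sigma$-ideal generated by closed sets, then so does some $G_\delta$-subset of $A$.

\begin{lemma}\label{meager}
If $\I\not\subset[O]^{\le\w}$ and all members of $\I$ are meager, then $\I\subset\E_{\D(\I)}$.
\end{lemma}

\begin{proof}
Put $\D=\D(\I)$ and suppose that $\I\not\subset\E_\D$. Solecki's theorem gives a $G_\delta$-set $Z\in\I\setminus\E_\D$. After removing all relatively open subsets of $Z$ that belong to $\E_\D$, we may assume that no non-empty one does. Then $Z$ has no isolated points.

Since $Z$ is Polish and meager in $O$, it has non-empty relatively open subsets $Z'$ whose closure is compact and nowhere dense. Choose one for which $S=\sigma(\overline{Z'})$ is minimal. Every non-empty relatively clopen subset $W$ of $Y=\overline{Z'}$ is the closure of $W\cap Z'$, so $\sigma(W)=S$. Thus $Y$ is a Cantor set of type $S$, and $S\in\D$ by Lemma~\ref{cover}. But then $Z'\subset Y\in\E_\D$, a contradiction.
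\end{proof}

\begin{lemma}\label{nonmeager}
If $\I$ contains a non-meager set, then $\I=\N_{T(\I)}$.
\end{lemma}

\begin{proof}
A non-meager analytic set is comeager in some non-empty open set, and countably many translates of that open set cover $O$. So $\I$ contains a dense $G_\delta$-subset $Z$ of $O$. Lemma~\ref{type} gives a Cantor set $Y$ of type $[n]$ in which $Y\cap Z$ is dense. By Lemma~\ref{cover}, $[n]\in\D(\I)$. So $\I$ contains all meager members of $\N_{T(\I)}$, by Lemma~\ref{positive}. Any $A\in\N_{T(\I)}$ is the union of $A\cap Z\in\I$ and the meager set $A\setminus Z$.
\end{proof}

\section{Independent families in orbits that are not tame}\label{s4}

A family $(Z_t)_{t\in2^\w}$ of non-empty relatively closed subsets of an orbit is {\em independent} if, for $s\ne t$, no element of $G$ maps a non-empty relatively open subset of $Z_s$ into $Z_t$. We construct such a family for each of the three ways in which an uncountable orbit can fail to be tame.

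\begin{lemma}\label{nonlc}
If there are at most countably many orbits, then every orbit $O$ that is not locally compact contains an independent family.
\end{lemma}

\begin{proof}
We work in the space $\bar O$. The set $O$ has empty interior in $\bar O$, since otherwise it would be open by transitivity. By Lemma~\ref{orbits}, every other orbit in $\bar O$ has closure disjoint from $O$, and so is nowhere dense. Hence each non-empty open set meets infinitely many of these orbits. List them without repetition as $O_j$, $j\in\w$.

Choose disjoint finite sets $J_u\subset\w$, $u\in2^{<\w}$, such that $\bigcup_{j\in J_u}O_j$ is $2^{-|u|}$-dense. The sets $S_t=\bigcup_kJ_{t|k}$, $t\in2^\w$, have finite pairwise intersections, and each union $\bigcup_{j\in S_t}O_j$ is dense.

For fixed $t$ we build a Hurewicz scheme of non-empty clopen sets $U_u$ and points $x_u\in U_u$, $u\in\w^{<\w}$, starting with $U_\emptyset=\bar O$. Given $U_u$, choose $x_u\in U_u\cap O_j$ for some $j\in S_t$ with $j\ge|u|$. Then choose disjoint non-empty clopen sets
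$$U_{u^\frown i}\subset U_u\setminus\Big(\{x_u\}\cup\bigcup_{j\le|u|}\overline{O_j}\Big)\qquad(i\in\w)$$
of diameter $<2^{-|u|-i}$ that converge to $x_u$.

The set $Z_t=\bigcap_k\bigcup_{|u|=k}U_u$ is a non-empty subset of $O$. For each $k$ the set $\{x_u:|u|<k\}\cup\bigcup_{|u|=k}U_u$ is closed, so $\overline{Z_t}=Z_t\cup\{x_u:u\in\w^{<\w}\}$. Thus $Z_t$ is closed in $O$, and $\overline{Z_t}$ meets $O_j$ only for $j\in S_t$. On the other hand, the closure of every non-empty relatively open subset of $Z_t$ meets $O_j$ for infinitely many $j\in S_t$. Since the sets $O_j$ are invariant, the family $(Z_t)$ is independent.
\end{proof}

For the rest of the section $O$ is an uncountable locally compact orbit.

\begin{lemma}\label{infinite}
If $O$ has infinitely many ergodic measures, then it contains an independent family.
\end{lemma}

\begin{proof}
Fix distinct ergodic measures $\nu_i$, $i\in\w$, and sets $S_t\subset\w$, $t\in2^\w$, none of which contains another. Let $Z_t$ be a Cantor set of type $S_t$, given by Lemma~\ref{type}. If a translate of a non-empty relatively open subset of $Z_s$ lies in $Z_t$, then $S_s\subset S_t$, so $s=t$.
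\end{proof}

It remains to treat orbits without comparison. We identify $O$ with $O\times\{0\}$ and extend $\preceq$ to subsets of $O\times\w$, allowing each piece to be moved by a map $(x,j)\mapsto(gx,j')$. We write $A\oplus B$ for a union of copies of compact sets $A$ and $B$ placed on disjoint sets of levels, and $mA$ for the sum of $m$ copies of $A$. A compact set is {\em null} if every invariant measure on $O$ vanishes on each of its levels.

The relation $\preceq$ is transitive and compatible with $\oplus$. We use the following elementary facts without comment. In them $A,A'$ are compact and $W,W'$ are compact open.
\begin{itemize}
\item If $A\preceq W$, then some compact open neighborhood of $A$ is $\preceq W$. Hence $A\preceq W$ and $A'\preceq W'$ imply $A\cup A'\preceq W\oplus W'$.
\item If $W\ne\emptyset$, then $A\preceq mW$ for some $m$.
\item If $W,W'\ne\emptyset$, then some non-empty compact open $V\subset O$ satisfies $2V\preceq W$ and $2V\preceq W'$.
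\item By Dini's Theorem on the compact set $K$, a null compact subset of $O$ has compact open neighborhoods whose measures are small uniformly on $K$.
\end{itemize}

The next proof is the classical exhaustion argument.

\begin{lemma}\label{thick}
If $O$ does not have comparison, then there are a null compact set $E_*\subset O$ and a non-empty compact open set $V_*\subset O$ with $E_*\not\preceq V_*$.
\end{lemma}

\begin{proof}
Suppose that there are no such sets. Let $U$ and $V\ne\emptyset$ be compact open with $\nu(U)<\nu(V)$ for all $\nu\in K$. Choose a non-empty compact open $V'\subset V$ so small that $\nu(U)<\nu(V\setminus V')$ for all $\nu\in K$.

There are only countably many compact open subsets of $O$. So $G$ has a countable subgroup $\Gamma=\{\gamma_k:k\in\w\}$ such that every translate of such a set is a $\Gamma$-translate. A $\Gamma$-invariant measure on $O$ that is finite on compact sets is then $G$-invariant.

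Put $U_0=U$ and $V_0=V\setminus V'$, and define
$$D_k=U_k\cap\gamma_k^{-1}V_k,\qquad U_{k+1}=U_k\setminus D_k,\qquad V_{k+1}=V_k\setminus\gamma_kD_k.$$
The compact sets $E=\bigcap_kU_k$ and $E'=\bigcap_kV_k$ satisfy $\Gamma E\cap E'=\emptyset$. If $\nu(E)>0$ for some $\nu\in K$, then the restriction $\nu'$ of $\nu$ to $\Gamma E$ is an invariant measure with
$$\nu'(V_0)-\nu'(U_0)=\nu'(E')-\nu'(E)<0,$$
which is impossible. So $E$ is null, and $E\preceq V'$ by assumption. Then $U_k\preceq V'$ for some $k$. Since $U\setminus U_k\preceq V\setminus V'$, we get $U\preceq V$. Thus $O$ has comparison.
\end{proof}

We need the following form of the Goodearl--Handelman theorem \cite[Proposition 2.1]{OPR}. Let $x,y$ belong to a positively ordered abelian semigroup, with $x\le my$ for some $m$. Suppose that $s(x)<1$ for every additive order-preserving map $s$ into $[0,\infty]$ with $s(y)=1$; there may be no such maps. Then $(p+1)x\le py$ for some $p\ge1$.

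Apply this to the semigroup of compact open subsets of $O\times\w$, where $W$ and $W'$ are identified if $W\preceq W'\preceq W$. If $y$ is the class of a non-empty compact open $U\subset O$, every such map $s$ is finite and comes from an invariant measure on $O$. A null compact $F\subset O$ has a compact open neighborhood that is smaller than $U$ for all these measures. Therefore
\begin{equation}\label{stable}
(p+1)F\preceq pU\quad\text{for some }p\ge1.
\end{equation}

The next lemma is the main step. It says that after a small part of a null compact set is discarded, the rest does not dominate all null compact subsets of a given open set.

\begin{lemma}\label{key}
Suppose that $O$ does not have comparison. Let $F\subset O$ be null and compact, and let $U,V\subset O$ be non-empty and compact open. Then there are compact open sets $R,C,V'\subset O$ with $V'\ne\emptyset$, and a null compact set $E\subset U$, such that
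$$F\subset R\cup C,\qquad R\preceq V,\qquad E\not\preceq C\oplus V'.$$
\end{lemma}

\begin{proof}
For compact $A,B\subset O\times\w$, write $A\lesssim B$ if $A\preceq W\oplus V'$ for every compact open $W$ with $B\preceq W$ and every non-empty compact open $V'\subset O$. This relation is implied by $\preceq$. It is transitive and compatible with $\oplus$, as one sees by splitting $V'$ into two non-empty parts.

Call a compact set $B$ {\em rich} if $E\lesssim B$ for all null compact $E\subset U$. If a null compact set is $\preceq mU$, its image in $mU$ is a sum of $m$ null compact subsets of $U$. Hence
\begin{equation}\label{rich}
E\text{ null compact},\ \ E\preceq mU,\ \ B_1,\dots,B_m\text{ rich}\quad\Longrightarrow\quad E\lesssim B_1\oplus\dots\oplus B_m.
\end{equation}
Call a compact open set $W$ {\em absorbing} if $E\preceq W$ for all null compact $E\subset O\times\w$.

Suppose that the lemma fails. Then $F\setminus R$ is rich for every compact open $R\subset O$ with $R\preceq V$. In particular, $F$ is rich. By \eqref{stable} and \eqref{rich}, $(p+1)F\lesssim pF$ for some $p$. Adding copies of $F$ and using transitivity, we get $mF\lesssim pF$ for all $m$. Every null compact $E$ is $\preceq mU$ for some $m$, so $E\lesssim mF\lesssim pF$. Therefore an absorbing set exists.

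Take $V_*$ from Lemma~\ref{thick} and a non-empty compact open $W\subset O$ with $2W\preceq V$ and $2W\preceq V_*$. Some multiple of $W$ is absorbing, but $2W$ is not. Let $L\ge3$ be the least number for which $LW$ is absorbing. Choose a null compact $E$ with $E\not\preceq(L-1)W$, and choose $m$ with $E\preceq mU$.

Fix a map witnessing $mF\preceq LW$. For $j=1,\dots,m$ let $F_j\subset F$ consist of the points of the $j$th copy of $F$ that are sent into the first two copies of $W$. The set $F_j$ is clopen in $F$, and $F_j\preceq2W\preceq V$. So $F_j=F\cap R_j$ for some compact open $R_j\preceq V$, and $F\setminus F_j$ is rich. By \eqref{rich},
$$E\lesssim(F\setminus F_1)\oplus\dots\oplus(F\setminus F_m)\preceq(L-2)W.$$
Hence $E\preceq(L-2)W\oplus W$, contrary to the choice of $E$.
\end{proof}

\begin{lemma}\label{nocomp}
If $O$ does not have comparison, then it contains an independent family.
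\end{lemma}

\begin{proof}
A {\em condition} is a triple $p=(F_p,C_p,V_p)$ of compact subsets of $O$ such that $F_p$ is null, $C_p\supset F_p$ is open, and $V_p$ is open and non-empty. Write $q\le p$ if $C_q\subset C_p$ and there is a compact open $R\subset O$ with
$$F_p\subset F_q\cup R\quad\text{and}\quad R\oplus V_q\preceq V_p.$$
Thus $V_p$ bounds the part of $F_p$ that may be discarded later. The relation $\le$ is reflexive and transitive.

Let $p\ge p_0\ge p_1\ge\cdots$ and $Z=\bigcap_kC_{p_k}$. For compact open $U,W\subset O$ we have
\begin{equation}\label{limit}
Z\cap U\preceq W\quad\Longrightarrow\quad F_p\cap U\preceq W\oplus V_p.
\end{equation}
Indeed, $C_{p_k}\cap U\preceq W$ for some $k$, and $F_p\cap U\subset(C_{p_k}\cap U)\cup R$ for some compact open $R\preceq V_p$.

Say that a pair of conditions $(p,q)$ {\em settles} a compact open set $U\subset O$ if
$$C_p\cap U=\emptyset\quad\text{or}\quad F_p\cap U\not\preceq C_q\oplus V_p.$$
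We claim that for any $p,q,U$ there are $p'\le p$ and $q'\le q$ such that $(p',q')$ settles $U$. We may assume that $C_p\cap U\ne\emptyset$. Split $V_q$ into non-empty compact open sets $V$ and $V''$. Apply Lemma~\ref{key} to $F_q$, $C_p\cap U$ and $V$, obtaining $R,C,V'$ and $E$. Choose a non-empty compact open $W\subset O$ with $W\preceq V_p$ and $W\preceq V'$. Then
$$p'=(F_p\cup E,\ C_p,\ W)\quad\text{and}\quad q'=(F_q\setminus R,\ C_q\cap C,\ V'')$$
are as claimed.

Enumerate the compact open subsets of $O$ as $U_j$, $j\in\w$. Let $p_\emptyset=(E_*,C_*,V_*)$, where $E_*,V_*$ come from Lemma~\ref{thick} and $C_*\supset E_*$ is compact open. Using the claim finitely many times at each level, construct conditions $p_u$, $u\in2^{<\w}$, that decrease along branches and have the following property. For distinct $u,v\in2^k$ and $j<k$, some pair $(p,q)$ with $p\ge p_u$ and $q\ge p_v$ settles $U_j$.

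Put $Z_t=\bigcap_kC_{p_{t|k}}$ for $t\in2^\w$. These compact sets are non-empty, since otherwise \eqref{limit} with $U=C_*$ and $W=\emptyset$ would give $E_*\preceq V_*$.

Suppose that $s\ne t$ and that a translate of $Z_s\cap U_j\ne\emptyset$ lies in $Z_t$. Take $k>j$ with $s|k\ne t|k$, and conditions $p\ge p_{s|k}$ and $q\ge p_{t|k}$ such that $(p,q)$ settles $U_j$. Then $C_p\cap U_j\ne\emptyset$ and $Z_s\cap U_j\preceq C_q$. By \eqref{limit}, $F_p\cap U_j\preceq C_q\oplus V_p$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main} and its corollaries}\label{s5}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) The orbits are Borel and there are at most countably many of them. So an invariant $\sigma$-ideal with analytic base is determined by its traces on the orbits, and these traces are ideals of the same kind. Conversely, any choice of standard ideals on the orbits defines an invariant $\sigma$-ideal with Borel base. It remains to show that an invariant $\sigma$-ideal $\I$ with analytic base on a tame orbit $O$ is standard.

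If $\I\subset[O]^{\le\w}$, then by transitivity $\I$ is $\{\emptyset\}$ or $[O]^{\le\w}$. This covers countable orbits. Otherwise $\D(\I)\ne\emptyset$ by Lemma~\ref{uncountable}. If all members of $\I$ are meager, then Lemmas~\ref{positive} and \ref{meager} show that $\I$ is the standard ideal $\E_{\D(\I)}\cap\N_{T(\I)}$. If not, then $\I=\N_{T(\I)}$ by Lemma~\ref{nonmeager}.

(2) If there are uncountably many orbits, then by Lemma~\ref{orbits} we can choose singletons $Z_t$, $t\in2^\w$, in pairwise distinct orbits. Otherwise some orbit is not tame. By Lemma~\ref{nonlc}, \ref{infinite} or \ref{nocomp}, it contains an independent family $(Z_t)_{t\in2^\w}$.

In both cases let $\I_\Theta$ be the $\sigma$-ideal generated by the sets $gZ_t$ with $g\in G$ and $t\in\Theta$. It is invariant and has Borel base. The set $Z_s$ is Polish, and each $gZ_t$ meets it in a relatively closed set, which for $t\ne s$ has empty interior in $Z_s$. By the Baire Theorem, $Z_s\in\I_\Theta$ if and only if $s\in\Theta$. This proves (2).

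Each tame orbit has finitely many standard ideals, and at least two. So in case (1) the number of ideals is finite or $\cc$, according as the number of orbits is finite or infinite. In case (2) it is $2^{\cc}$, because there are only $\cc$ analytic sets.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{homog}]
The only orbit is the compact set $X$, and $\mu$ is an invariant measure on it. Apply Theorem~\ref{main} and Lemma~\ref{distinct}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{converse}]
$(1)\Rightarrow(2)$. This is the theorem of \cite{BRZ}, and it also follows from the above. By \cite{Akin}, a good probability measure is the only invariant probability measure of some minimal homeomorphism. As in Example~\ref{ex1}, $X$ is then a tame orbit of rank $1$.

The implication $(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(1)$. If $O\ne X$ were an orbit, then $\PP(O)$ would be an invariant $\sigma$-ideal with Borel base that contains some singletons but not all. No ideal in \eqref{seven} has this property, so the space is homogeneous. Since $\lambda_n>7$ for $n\ge2$, Corollary~\ref{homog} shows that $X$ has comparison and a single ergodic measure. Thus every invariant measure is a multiple of $\mu$, and $\mu$ is positive on non-empty open sets. If $U,V$ are clopen and $\mu(U)<\mu(V)$, then $U\preceq V$. The translated pieces of $U$ form a clopen subset of $V$ of measure $\mu(U)$. Hence $\mu$ is good.
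\end{proof}

\begin{thebibliography}{99}

\bibitem{Akin} E.~Akin, {\em Good measures on Cantor space}, Trans. Amer. Math. Soc. {\bf 357} (2005), 2681--2722.

\bibitem{BMRZ1} T.~Banakh, M.~Morayne, R.~Ra\l owski, Sz.~\.Zeberski, {\em Topologically invariant $\sigma$-ideals on Euclidean spaces}, arXiv:1208.4823.

\bibitem{BMRZ2} T.~Banakh, M.~Morayne, R.~Ra\l owski, Sz.~\.Zeberski, {\em Topologically invariant $\sigma$-ideals on the Hilbert cube}, arXiv:1302.5658.

\bibitem{BRZ} T.~Banakh, R.~Ra\l owski, Sz.~\.Zeberski, {\em Classifying invariant $\sigma$-ideals with analytic base on good Cantor measure spaces}, arXiv:1409.3922.

\bibitem{BH} S.~Bezuglyi, D.~Handelman, {\em Measures on Cantor sets: the good, the ugly, the bad}, Trans. Amer. Math. Soc. {\bf 366} (2014), 6247--6311.

\bibitem{BP} P.~Boldrini, A.~Prasad, {\em Topologically free minimal actions without dynamical comparison}, arXiv:2607.01896.

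\bibitem{Dob} H.~Dobbertin, {\em Refinement monoids, Vaught monoids, and Boolean algebras}, Math. Ann. {\bf 265} (1983), 473--487.

\bibitem{Dow} T.~Downarowicz, {\em The Choquet simplex of invariant measures for minimal flows}, Israel J. Math. {\bf 74} (1991), 241--256.

\bibitem{Gl} E.~Glasner, {\em Affine evaluation maps, dimension groups, and fair measures}, arXiv:2608.18700.

\bibitem{GW} E.~Glasner, B.~Weiss, {\em Weak orbit equivalence of Cantor minimal systems}, Internat. J. Math. {\bf 6} (1995), 559--579.

\bibitem{Ke} A.~Kechris, {\em Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Kerr} D.~Kerr, {\em Dimension, comparison, and almost finiteness}, J. Eur. Math. Soc. {\bf 22} (2020), 3697--3745.

\bibitem{KR} B.~Knaster, M.~Reichbach, {\em Notion d'homog\'en\'eit\'e et prolongements des hom\'eomorphies}, Fund. Math. {\bf 40} (1953), 180--193.

\bibitem{Mel} J.~Melleray, {\em Clopen type semigroups of actions on $0$-dimensional compact spaces}, arXiv:2210.13203.

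\bibitem{OPR} E.~Ortega, F.~Perera, M.~R\o rdam, {\em The Corona Factorization Property, stability, and the Cuntz semigroup of a $C^*$-algebra}, arXiv:0903.2917.

\bibitem{OPP} F.~Ortus, E.~Pardo, F.~Perera, {\em Simple Riesz groups of rank one having wild intervals}, arXiv:math/0405035.

\bibitem{Sol} S.~Solecki, {\em Covering analytic sets by families of closed sets}, J. Symbolic Logic {\bf 59} (1994), 1022--1031.

\bibitem{Weh} F.~Wehrung, {\em Refinement Monoids, Equidecomposability Types, and Boolean Inverse Semigroups}, Lecture Notes in Math. 2188, Springer, 2017.

\end{thebibliography}

\end{document}
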